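\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\spc}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Rig}{\Rightarrow}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title{Epimorphisms, compactness and Hanf numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, prevariety, Beth definability, strongly compact cardinal, Hanf number, polymorphism.}

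\begin{abstract}
Moraschini, Raftery and Wannenburg bounded the size of the structures needed to test whether epimorphisms are surjective in a prevariety, in terms of its signature and the number of variables in its axioms. We remove their hypotheses in turn. For implications with fewer than $\delta$ premises, in any signature, the optimal strict bound on the number of generators is the least uncountable regular cardinal $\geq\delta$. For arbitrary clauses of length less than an uncountable $\delta$, the valid bounds are exactly the $\delta$--strongly compact cardinals. For prevarieties generated by a countable algebra of finite type, with no assumption about axioms, the optimal bound lies between the Hanf number for well-ordered models and the L\"owenheim--Skolem number of second-order logic. It equals the latter in the constructible universe, but consistently it is smaller. We also extend the bridge theorem for the localized infinite Beth property to logics with arbitrarily many connectives, under a compactness condition that cannot be omitted.
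\end{abstract}

\maketitle

\section{Introduction}

A class of structures has the \emph{ES property} if its epimorphisms are surjective. By a theorem of Blok and Hoogland \cite{BH06}, this is the algebraic form of the infinite Beth property of an equivalential logic. As it refers to structures of all sizes, one wants to know how far it is necessary to search for a counterexample. Extending results of Isbell \cite{Isb66} and Bacsich \cite{Bac74}, Moraschini, Raftery and Wannenburg proved the following \cite[Thm.~5.1]{MRW}, where $\mathfrak m$ is infinite.
\begin{quote}
Let $\cl K$ be axiomatized by implications in at most $\mathfrak m$ variables, in a signature of cardinality $\mathfrak s$. If $\cl K$ lacks the ES property, then one of its members of cardinality at most $\mathfrak m+\mathfrak s$ has a proper epic substructure.
\end{quote}
Smaller test classes are known under additional hypotheses, such as a near-unanimity term or amalgamation \cite{Cam,Reg}. Our aim is to weaken the hypotheses instead, and to find the best bounds that remain.

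Let us call a class \emph{$\kappa$--testable} if it has the ES property, or else the failure shows in a member with fewer than $\kappa$ generators. We first eliminate the signature (Theorem~\ref{thm:horn}).
\begin{quote}
The prevarieties axiomatized by implications with fewer than $\delta$ premises are all $\kappa$--testable iff $\kappa\geq\delta^*$, where $\delta^*$ is the least uncountable regular cardinal $\geq\delta$.
\end{quote}
The result quoted from \cite{MRW} follows on taking $\delta=(\mathfrak m+\mathfrak s)^+$, and every quasivariety can be tested on its countably generated members. The upper bound here is a refinement of the argument in \cite{MRW}. A different argument lets us dispense with closure under products (Theorem~\ref{thm:clauses}).
\begin{quote}
For uncountable $\delta\leq\kappa$, the classes axiomatized by clauses of length less than $\delta$ are all $\kappa$--testable iff $\kappa$ is $\delta$--strongly compact.
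\end{quote}

Most of our work concerns prevarieties that are given by a generator, rather than by axioms. Let $\mathfrak e$ be the least $\kappa$ such that $\ISP(\alg M)$ is $\kappa$--testable for every countable algebra $\alg M$ of finite type. One might hope for a bound such as $(2^{\aleph_0})^+$. In fact (Theorem~\ref{thm:e}),
\[
\mathfrak h\,\leq\,\mathfrak e\,\leq\,\mathfrak l,
\]
where $\mathfrak h$ is the Hanf number for well-ordered models of countable theories and $\mathfrak l$ is the L\"owenheim--Skolem number for countable second-order theories. If $V=L$, the three cardinals coincide. On the other hand, every $\aleph_1$--strongly compact cardinal bounds $\mathfrak e$. It follows that the equation $\mathfrak e=\mathfrak l$ is independent of ZFC, provided that a strongly compact cardinal is consistent. The lower bound comes from a construction that turns any countable theory $\Phi$ into a countable algebra, whose prevariety has the ES property iff $\Phi$ has arbitrarily large well-ordered models (Theorem~\ref{thm:encoding}).

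Strong compactness has been used before in related problems. The nearest antecedents of Theorem~\ref{thm:clauses} are the results on radicals and torsion classes of abelian groups in \cite{EA87,BM14a}. It also supplies Hanf numbers for amalgamation \cite{BB17}. Recently, almost strong compactness was shown to govern the co-well-poweredness of accessible categories \cite{CWP}. That problem asks how large the epimorphic images of a fixed object can be, whereas we ask how small the first non-surjective epimorphism must be.

Consequences for Beth definability are drawn in Section~\ref{sec:beth}.

\section{Compactness}

We work in NBG with choice, and follow the notation of \cite{MRW}. Structures are non-empty, symbols have finite rank, and homomorphisms preserve relations without necessarily reflecting them. The substructure of $\spc B$ generated by $G$ is $\Sg^{\spc B}(G)$. A \emph{prevariety} is a class closed under isomorphisms, substructures and direct products ($\mathbb I$, $\mathbb S$ and $\mathbb P$). For set-theoretic background, see \cite{Jec03}.

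An \emph{implication} $\Sigma/p$ consists of a set $\Sigma$ of atomic formulas, its \emph{premises}, and an atomic formula $p$. We write $\Sigma\models_{\cl K}p$ if every assignment satisfying $\Sigma$ in a member of $\cl K$ satisfies $p$. A \emph{$\delta$--clause} is the universal closure of a disjunction of fewer than $\delta$ atomic or negated atomic formulas.

The relation $\models_{\cl K}$ is \emph{$\kappa$--compact} if $\Sigma\models_{\cl K}p$ always entails $\Sigma'\models_{\cl K}p$ for some $\Sigma'\subseteq\Sigma$ with $|\Sigma'|<\kappa$. If this is required only when $p$ is an equation, we call it \emph{$\kappa$--compact for equations}. The next lemma is a standard argument about presentations; cf.\ \cite[Thm.~4.3]{MRW}.

\begin{lemma}\label{lem:compact}
If $\kappa$ is regular and $\cl K$ is axiomatized by implications with fewer than $\kappa$ premises, then $\models_{\cl K}$ is $\kappa$--compact.
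\end{lemma}

\begin{proof}
Suppose $\Sigma\models_{\cl K}p$, and let $Y\neq\emptyset$ include the variables involved. Let $\Sigma^+$ comprise the atomic formulas over $Y$ that follow in $\cl K$ from fewer than $\kappa$ members of $\Sigma$. By regularity, $\Sigma^+$ contains every atomic formula over $Y$ that follows from fewer than $\kappa$ of its own members. In particular, its equations form a congruence of the term algebra over $Y$, compatible with its other formulas. The quotient thus carries a structure $\spc F$ in which the canonical assignment satisfies exactly the atomic formulas in $\Sigma^+$. Every assignment in $\spc F$ lifts to a substitution, so $\spc F$ validates the axioms of $\cl K$. Hence $\spc F\in\cl K$, and $p\in\Sigma^+$.
\end{proof}

A filter is \emph{$\delta$--complete} if it is closed under intersections of fewer than $\delta$ sets. Ultraproducts over $\delta$--complete ultrafilters are also called \emph{$\delta$--complete}. They preserve $\delta$--clauses. An ultrafilter over a cardinal $\lambda$ is \emph{uniform} if its members have cardinality $\lambda$. An ultrafilter over $[B]^{<\kappa}=\{G\subseteq B:|G|<\kappa\}$ is \emph{fine} if it contains $\{G:b\in G\}$ for each $b\in B$.

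For uncountable $\delta\leq\kappa$, the cardinal $\kappa$ is \emph{$\delta$--strongly compact} if every $\kappa$--complete proper filter extends to a $\delta$--complete ultrafilter. In the next theorem, condition (ii) is due to Bagaria and Magidor \cite{BM14a,BM14b}. Condition (iii) is Usuba's adaptation \cite[Thm.~1.2]{Usu} of a theorem of Ketonen.

\begin{theorem}\label{thm:ketonen}
For uncountable $\delta\leq\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\delta$--strongly compact.
\item Whenever $|B|\geq\kappa$, there is a fine $\delta$--complete ultrafilter over $[B]^{<\kappa}$.
\item Every regular $\lambda\geq\kappa$ carries a uniform $\delta$--complete ultrafilter.
\end{enumerate}
\end{theorem}

\section{Epimorphisms}

From now on, $\cl K$ is a class of similar structures closed under $\mathbb I$ and $\mathbb S$. A substructure $\spc A$ of $\spc B\in\cl K$ is \emph{epic} if any two homomorphisms from $\spc B$ into a member of $\cl K$ that agree on $A$ are equal. When $\cl L\subseteq\cl K\subseteq\ISP(\cl L)$, it suffices to consider homomorphisms into members of $\cl L$.

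\begin{definition}
A \emph{witness} in $\cl K$ is a member of $\cl K$ with a proper epic substructure. Thus, $\cl K$ has the ES property iff it has no witness. We call $\cl K$ \emph{$\kappa$--testable} if it has either no witness, or a witness generated by fewer than $\kappa$ elements.
\end{definition}

The following proof adapts the closing-off argument of \cite[Thm.~5.1]{MRW}. We close off a set of generators, rather than a substructure, so that the signature is never counted.

\begin{theorem}\label{thm:closing}
Let $\kappa$ be uncountable and regular, and let $\models_{\cl K}$ be $\kappa$--compact for equations. Suppose $\spc A$ is epic in $\spc B\in\cl K$ and $b\in B\setminus A$. Then there are non-empty sequences $\vec a\in A$ and $\vec c\in B\setminus A$ of length less than $\kappa$, with $b$ among $\vec c$, and a set $\Sigma(\vec x,\vec z)$ of fewer than $\kappa$ atomic formulas, such that $\spc B\models\Sigma(\vec a,\vec c)$ and
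\begin{equation}\label{eq:implicit}
\Sigma(\vec x,\vec z)\cup\Sigma(\vec x,\vec z\,')\models_{\cl K}z_i\approx z_i'\quad\text{for every index }i.
\end{equation}
Consequently, $\cl K$ is $\kappa$--testable.
\end{theorem}

\begin{proof}
Take variables $x_a$ for $a\in A$, and $z_c,z_c'$ for $c\in B\setminus A$. Let $\Lambda$ be the set of atomic formulas in the $x_a$ and $z_c$ that hold in $\spc B$ when each variable denotes its subscript. For $\Lambda_0\subseteq\Lambda$, let $\Lambda_0'$ result from replacing each $z_c$ by $z_c'$. The assignments satisfying $\Lambda\cup\Lambda'$ are just the pairs of homomorphisms from $\spc B$ that agree on $A$. So, for each $c\in B\setminus A$, we have $\Lambda\cup\Lambda'\models_{\cl K}z_c\approx z'_c$. Choose $\Lambda_c\subseteq\Lambda$ with $|\Lambda_c|<\kappa$ and $\Lambda_c\cup\Lambda'_c\models_{\cl K}z_c\approx z'_c$.

Let $G_0$ consist of $b$ and one element of $A$. Obtain $G_{n+1}$ by adding to $G_n$ the subscripts of all variables in the sets $\Lambda_c$, $c\in G_n\setminus A$. Put $G=\bigcup_{n\in\omega}G_n$ and $\Sigma=\bigcup_{c\in G\setminus A}\Lambda_c$. Both have cardinality less than $\kappa$, as $\kappa$ is uncountable and regular. If $\vec a$ and $\vec c$ enumerate $G\cap A$ and $G\setminus A$, then \eqref{eq:implicit} holds. It shows that $\Sg^{\spc B}(G\cap A)$, which omits $b$, is epic in $\Sg^{\spc B}(G)$.
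\end{proof}

The least $\aleph_1$--strongly compact cardinal can be singular \cite{BM14a}, in which case closing off may produce $\kappa$ generators. We avoid this by shrinking small sets instead of enlarging them.

\begin{theorem}\label{thm:shrinking}
Let $\kappa$ be $\delta$--strongly compact, and let $\cl L\subseteq\cl K\subseteq\ISP(\cl L)$, where $\cl L$ is closed under $\delta$--complete ultraproducts. Then every witness in $\cl K$ has a substructure that is a witness generated by fewer than $\kappa$ elements.
\end{theorem}

\begin{proof}
Let $\spc A$ be a proper epic substructure of $\spc B\in\cl K$, and suppose the conclusion fails for $\spc B$. Then $|B|\geq\kappa$, so there is a fine $\delta$--complete ultrafilter $\mathcal U$ over $[B]^{<\kappa}$. Almost all $G\in[B]^{<\kappa}$ meet $A$, and we consider only these.

Define a descending sequence of sets by starting with $G^0=G$, taking intersections at limit ordinals, and letting $G^{\alpha+1}$ consist of those $c\in G^\alpha$ such that
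\begin{quote}
any two homomorphisms from $\Sg^{\spc B}(G^\alpha)$ into a member of $\cl L$ that agree on $G\cap A$ also agree at $c$.
\end{quote}
The sequence stabilizes at a set $G^\infty\supseteq G\cap A$, and $\Sg^{\spc B}(G\cap A)$ is epic in $\Sg^{\spc B}(G^\infty)$. By our supposition, therefore, $G^\infty\subseteq A$. For $c\in B\setminus A$, let $\rho_c(G)$ be the ordinal $\alpha$ with $c\in G^\alpha\setminus G^{\alpha+1}$ if $c\in G$, and $0$ otherwise.

As $\mathcal U$ is countably complete, the ordinal-valued functions are well-ordered modulo $\mathcal U$. Choose $b\in B\setminus A$ for which $\rho_b$ is least, and put $G^-=G^{\rho_b(G)}$. By minimality and fineness,
\begin{equation}\label{eq:ae}
\text{each $c\in B$ belongs to $G^-$ for almost all $G$.}
\end{equation}
Whenever $b\in G$, there are homomorphisms $f_G,g_G\colon\Sg^{\spc B}(G^-)\to\spc C_G\in\cl L$ that agree on $G\cap A$ and differ at $b$. By \eqref{eq:ae}, the rules $c\mapsto\langle f_G(c)\rangle_G/\mathcal U$ and $c\mapsto\langle g_G(c)\rangle_G/\mathcal U$ define homomorphisms from $\spc B$ into the ultraproduct of the $\spc C_G$, which belongs to $\cl L$. They agree on $A$ and differ at $b$, a contradiction.
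\end{proof}

\section{ES Properties}

We now show that these bounds are optimal. One family of examples will serve several purposes.

\begin{lemma}\label{lem:example}
For each infinite cardinal $\lambda$, there is a prevariety $\cl K_\lambda$ of algebras, with $\lambda$ operation symbols, such that the following hold.
\begin{enumerate}
\item $\cl K_\lambda$ lacks the ES property, but has no witness generated by fewer than $\lambda$ elements.
\item $\cl K_\lambda$ is axiomatized by implications in at most four variables. Each has at most $\lambda$ premises, and fewer than $\lambda$ if $\lambda$ is singular.
\item If $\lambda$ is regular and carries no uniform $\delta$--complete ultrafilter, then $\cl K_\lambda$ is closed under $\delta$--complete ultraproducts.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is regular, let $I_j=\{j\}$ for $j<\lambda$. Otherwise, let $\langle I_j:j<\cf\lambda\rangle$ be an increasing sequence of nonzero ordinals cofinal in $\lambda$, regarded as subsets of $\lambda$. In either case, a set of cardinality less than $\lambda$ includes fewer than $\cf\lambda$ of the $I_j$.

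The signature has a constant $1$, unary symbols $u,p_i$ and binary symbols $q_i,r_j$, for $i<\lambda$ and $j<\cf\lambda$. We abbreviate $p_i(x)\approx1$ as $P_i(x)$, and use $U,Q_i,R_j$ similarly. The axioms are
\begin{align*}
&\text{(a)}\quad Q_i(y,y);\\
&\text{(b)}\quad \{P_i(x),U(y),U(z)\}\,/\,Q_i(y,z);\\
&\text{(c)}\quad \{Q_i(y,z):i\in I_j\}\,/\,R_j(y,z);\\
&\text{(d)}\quad \{R_j(y,z):j\in S\}\,/\,y\approx z, &&\text{for $S\subseteq\cf\lambda$ with $|S|=\cf\lambda$;}\\
&\text{(e)}\quad \{P_i(x),P_k(x)\}\,/\,y\approx z, &&\text{for $i\neq k$;}\\
&\text{(f)}\quad \{P_i(f(x_1,\dots,x_n))\}\,/\,y\approx z, &&\text{for each symbol $f$, including $1$.}
\end{align*}
Then (ii) is clear.

(i) On the set $\{0,1,b\}\cup\{a_i:i<\lambda\}$, put
\[
p_i(a_i)=u(b)=q_i(c,c)=r_j(c,c)=1
\]
for all $i,j,c$, and let all other values of these operations be $0$. This algebra satisfies (a)--(f), and deleting $b$ leaves a subalgebra. By (b)--(d), any two homomorphisms into a member of $\cl K_\lambda$ agree at $b$, so that subalgebra is epic.

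Now let $\alg B\in\cl K_\lambda$ be generated by $G$, where $|G|<\lambda$, and let $\alg A$ be a proper subalgebra. Then $\alg B$ is nontrivial. Let $J$ be the set of all $i$ for which $P_i$ is satisfied in $\alg B$. By (f), only elements of $G$ can satisfy a formula $P_i$, so $|J|<\lambda$, by (e). By (d), some basic operation of $\alg B$ takes a value $e\neq1$.

Let $C$ be the union of two copies of $B$ that intersect in $A$, with their given operations. For $y,z\in C$ not lying in a common copy, put $q_i(y,z)=1$ if $i\in J$, put $r_j(y,z)=1$ if $I_j\subseteq J$, and let the remaining values be the first copy of $e$. The resulting algebra satisfies (a) and (e). It satisfies (f), because every value of an operation is already a value within one of the copies. If $P_i$ is satisfied in it, then $i\in J$, so $P_i$ is satisfied in both copies. Hence (b)--(d) hold when $y,z$ lie in a common copy. For the other pairs they hold by construction, since $J$ includes fewer than $\cf\lambda$ of the $I_j$. The two embeddings of $\alg B$ now show that $\alg A$ is not epic.

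(iii) When $\lambda$ is regular, only the axioms (d) are infinite. Suppose one of them fails at elements $\langle y_t\rangle/\mathcal U\neq\langle z_t\rangle/\mathcal U$ of a $\delta$--complete ultraproduct of members of $\cl K_\lambda$. For almost all $t$, the set $\{j:R_j(y_t,z_t)\}$ has a strict upper bound $h(t)<\lambda$. For each $j\in S$, we have $h(t)>j$ almost everywhere. The image of $\mathcal U$ under $h$ is therefore a uniform $\delta$--complete ultrafilter over $\lambda$.
\end{proof}

\begin{theorem}\label{thm:horn}
For infinite cardinals $\delta$ and $\kappa$, the following are equivalent.
\begin{enumerate}
\item Every prevariety axiomatized by implications with fewer than $\delta$ premises is $\kappa$--testable.
\item $\kappa\geq\delta^*$, where $\delta^*$ is the least uncountable regular cardinal $\geq\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)\,$\Rig$\,(i): Apply Lemma~\ref{lem:compact} and Theorem~\ref{thm:closing} to $\delta^*$.

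(i)\,$\Rig$\,(ii): Suppose $\kappa<\delta^*$. If $\kappa<\delta$, or if $\kappa=\delta$ is singular, then $\cl K_\kappa$ refutes (i). Otherwise, $\kappa=\delta=\aleph_0$. In that case, (i) is refuted by the variety of Brouwerian algebras in \cite[Sec.~6]{BMR17}, which lacks the ES property but has no finitely generated witness (see \cite[Remark~5.3]{MRW}).
\end{proof}

\begin{remark}
An implication in $\mathfrak m\geq\aleph_0$ variables has at most $\mathfrak m+\mathfrak s$ premises, and a structure with $\mathfrak m+\mathfrak s$ generators has at most that many elements. So, Theorem~\ref{thm:horn} contains \cite[Thm.~5.1]{MRW}. By Lemma~\ref{lem:example}, the summand $\mathfrak s$ there is needed, even if only generators are counted.

The summand $\mathfrak m$ is needed too, even in a finite signature. Consider relations $E,U$ subject to the axioms
\[
\{E(x,x)\}\,/\,y\approx z\quad\text{and}\quad\{E(x_\alpha,x_\beta):\alpha<\beta<\mathfrak m\}\cup\{U(y),U(z)\}\,/\,y\approx z.
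\]
A complete graph on $\mathfrak m$ vertices, with one extra point forming $U$, is a witness. A nontrivial model of smaller size has no loops, so it remains a model when any one point is duplicated. It is therefore not a witness.
\end{remark}

\begin{theorem}\label{thm:clauses}
For uncountable cardinals $\delta\leq\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\delta$--strongly compact.
\item Every class closed under $\mathbb I$, $\mathbb S$ and $\delta$--complete ultraproducts is $\kappa$--testable, and so is the prevariety that it generates.
\item Every class axiomatized by $\delta$--clauses is $\kappa$--testable.
\item Every prevariety of algebras closed under $\delta$--complete ultraproducts is $\kappa$--testable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:shrinking} gives (i)\,$\Rig$\,(ii), and (ii) includes (iii) and (iv). Suppose (i) fails. By Theorem~\ref{thm:ketonen}, some regular $\lambda\geq\kappa$ carries no uniform $\delta$--complete ultrafilter. Then $\cl K_\lambda$ refutes (iv).

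To refute (iii), take unary relation symbols $U$ and $P_i$ ($i<\lambda$), and binary ones $R_S$ ($S\subseteq\lambda$). The following demands are expressible by $\delta$--clauses.
\begin{quote}
The $P_i$ are pairwise disjoint. For distinct $y,z\in U$, the set $\{S:R_S(y,z)\}$ is a $\delta$--complete ultrafilter over $\lambda$, which contains $\lambda\setminus i$ whenever $P_i\neq\emptyset$.
\end{quote}
In a model where no $P_i$ is empty, we have $|U|\leq1$. So, the structure on $\{b\}\cup\{a_i:i<\lambda\}$ with $U=\{b\}$, $P_i=\{a_i\}$ and $R_S=\emptyset$ is a witness.

Let $\spc B$ be a model with $|B|<\lambda$, and let $b\in B$. Choose $\gamma<\lambda$ above all $i$ with $P_i\neq\emptyset$. Adjoin a duplicate $b'$ of $b$, and let $R_S(b,b')$ and $R_S(b',b)$ hold iff $\gamma\in S$. This gives a model admitting two embeddings of $\spc B$ that differ just at $b$. Thus, $\spc B$ is not a witness.
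\end{proof}

\section{Polymorphisms}

We turn to prevarieties generated by a countable algebra. In this section, we find a combinatorial condition that their ES property can express.

\begin{definition}
A \emph{template} is a triple $\langle D,0,R\rangle$, where $D$ is a countable set, $0\in D$ and $\emptyset\neq R\subseteq D^3$. For a set $Y\neq\emptyset$, a \emph{positive polymorphism of arity $Y$} is a function $c\colon D^Y\to D$ such that
\begin{enumerate}
\item $\langle c(x_1),c(x_2),c(x_3)\rangle\in R$ whenever $\langle x_1(y),x_2(y),x_3(y)\rangle\in R$ for all $y\in Y$, and
\item $c(x)=0$ iff $x$ is identically $0$.
\end{enumerate}
\end{definition}

If $s\colon Y\to Y'$ is surjective, then $x\mapsto c(x\circ s)$ is a positive polymorphism of arity $Y'$. So, existence passes to smaller arities.

\begin{theorem}\label{thm:algebra}
For each template, there is a countable algebra $\alg M$, with one ternary and six unary operations, such that the following are equivalent for every set $Y\neq\emptyset$.
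\begin{enumerate}
\item The template has a positive polymorphism of arity $Y$.
\item No subalgebra of $\alg M^Y$ is a witness in $\ISP(\alg M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first describe a three-sorted algebra. Let $M_1=D\times\{0,1\}$, and write $\bar v$ for the first entry of $v\in M_1$. Let
\[
M_2=\{\langle v_1,v_2,v_3,i\rangle\in M_1^3\times\{0,1\}:\langle\bar v_1,\bar v_2,\bar v_3\rangle\in R\}
\quad\text{and}\quad M_3=\{0,1\}.
\]
The last entry of an element of $M_1$ or $M_2$ is its \emph{bit}. The six operations are the projections $\pi_1,\pi_2,\pi_3\colon M_2\to M_1$, the constants $\langle0,0\rangle\in M_1$ and $0\in M_3$, and the map $\sigma\colon M_1\times M_3\to M_3$, where $\sigma(v,u)$ is $u$ if $\bar v=0$, and $0$ otherwise.

We pass to one sort in the usual way. Let $M=M_1\times M_2\times M_3$, with the ternary operation $d(a,b,c)=\langle a_1,b_2,c_3\rangle$. Each of the six sorted operations yields a unary operation on $M$, which reads its arguments from a triple and overwrites the coordinate of the appropriate sort. Because of $d$, subalgebras of powers of $\alg M$ are products of their three projections, and homomorphisms between them act sort by sort. We may therefore work with three-sorted subalgebras, with non-empty sorts, and their homomorphisms.

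We identify $M_3^Y$ with the power set of $Y$. Then $\sigma(v,u)=u\cap Z(v)$, where $Z(v)=\{y\in Y:\bar v(y)=0\}$ and the bar is applied pointwise.

(ii)\,$\Rig$\,(i): Suppose (i) fails. Deleting the element $Y$ from the third sort of $\alg M^Y$ leaves a proper subalgebra $\alg A$. Let $f,g\colon\alg M^Y\to\alg M$ be homomorphisms agreeing on $\alg A$. For $x\in D^Y$, put $x^0(y)=\langle x(y),0\rangle$ and $c(x)=\overline{f(x^0)}$. As $f$ preserves the projections and constants, $c$ preserves $R$ and sends the zero function to $0$. Hence $c(x)=0$ for some nonzero $x$. Then $\sigma(x^0,Y)\neq Y$, so
\[
f(Y)=\sigma(f(x^0),f(Y))=f(\sigma(x^0,Y))=g(\sigma(x^0,Y))=\sigma(g(x^0),g(Y))=g(Y).
\]
Thus, $\alg A$ is epic in $\alg M^Y$.

(i)\,$\Rig$\,(ii): Let $\alg A$ be a proper subalgebra of a subalgebra $\alg B$ of $\alg M^Y$. We seek distinct homomorphisms $f,g\colon\alg B\to\alg M$ that agree on $\alg A$.

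Suppose $v\in B_1\setminus A_1$. Let $f$ be a coordinate projection. On $B_1$ and $B_3$, let $g$ agree with $f$, except that the bit of $f(v)$ is changed. For $w\in B_2$, let $g(w)$ consist of $g(\pi_1w),g(\pi_2w),g(\pi_3w)$ and the bit of $f(w)$. These maps are as required. If some $w$ lies in $B_2\setminus A_2$, it suffices to change the bit of $f(w)$ alone.

We may now assume that $A_1=B_1$ and that $b\in B_3\setminus A_3$. Then $\emptyset\neq b\subseteq Y$, so there is a positive polymorphism $c$ of arity $b$. For $v\in B_1$ and $w\in B_2$, put
\[
f(v)=\langle c(\bar v|_b),0\rangle\quad\text{and}\quad f(w)=\langle f(\pi_1w),f(\pi_2w),f(\pi_3w),0\rangle\in M_2.
\]
By positivity, $\overline{f(v)}=0$ iff $v$ belongs to $F=\{v\in B_1:b\subseteq Z(v)\}$. For $u\in B_3$, let $f(u)=1$ iff
\[
u\cap Z(v_1)\cap\dots\cap Z(v_n)=b\quad\text{for some $n\geq0$ and $v_1,\dots,v_n\in F$.}
\]
If $v\in F$, then $f(u\cap Z(v))=f(u)$. If $v\notin F$, then $b\not\subseteq u\cap Z(v)$, so $f(u\cap Z(v))=0$. Also, $f(\emptyset)=0$. Hence $f$ is a homomorphism, and $f(b)=1$. But $f$ vanishes on $A_3$, because $F\subseteq A_1$ and $b\notin A_3$. So, we may take for $g$ the homomorphism that agrees with $f$ on $B_1$ and $B_2$ and vanishes on $B_3$.
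\end{proof}

\section{Well-Ordered Models}

Let $\Phi$ be a first-order theory in a countable language with a binary relation symbol $<$. A model of $\Phi$ is \emph{well-ordered} if $<$ well-orders its universe. This section is devoted to the following result.

\begin{theorem}\label{thm:template}
There is a template such that, for each infinite cardinal $\nu$,
\begin{enumerate}
\item if $\Phi$ has a well-ordered model of cardinality $\nu$, then there is a positive polymorphism of arity $\nu$;
\item if there is a positive polymorphism of arity $(2^\nu)^+$, then $\Phi$ has a well-ordered model of cardinality $\nu^+$.
\end{enumerate}
\end{theorem}

Every model expands to a model of the Skolemization of $\Phi$, so we assume that $\Phi$ has built-in Skolem functions. Terms and formulas in this section are those of $\Phi$, in the variables $v_0,v_1,\dots$.

Positive polymorphisms can be composed, so we have to consider trees of models, as well as single models. As in the Galois theory of clones, $R$ will record finite pieces of information about all such trees.

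\subsection*{Labels and trees}
A \emph{label} of \emph{level} $k\in\omega$ is a linear order on $\{0,\dots,k\}$, together with a sequence $t_0,\dots,t_k$ of terms. The labels form a countable set $P$. Two labels are \emph{compatible} if one is a restriction of the other. We write $p\preceq q$ if $p$ and $q$ are compatible and the level of $p$ precedes or equals that of $q$ in the order belonging to the longer label. This relation is reflexive and antisymmetric. A member $q$ of $Q\subseteq P$ is \emph{greatest} if $p\preceq q$ for all $p\in Q$. There is at most one such member.

\emph{Trees} are defined inductively. A single leaf, either blank or carrying a label, is a tree. If $N$ is a well-ordered model of $\Phi$ and $E_y$ is a tree for each $y\in N$, then $N\langle E_y\rangle$ is a tree. Its root carries the model $N$, and its immediate subtrees are the $E_y$. Each node has finite depth, that of the root being $0$. The leaves are well-ordered lexicographically, and the word `first' refers to this order. A tree is \emph{blank} if all its leaves are.

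\subsection*{Tests}
We define countably many functions on trees, called \emph{tests}.

\smallskip\noindent
(T1) For $S\subseteq P$, let $\fst_S(E)$ be the label of the first leaf of $E$ whose label lies in $S$, or $0$ if there is none. We use this test when $S$ is $P$ or, for some $q\in P$, one of the sets
\[
\{q\},\qquad S(q)=\{p:p\not\preceq q\},\qquad I(q)=\{p:p\text{ is incompatible with }q\}.
\]

\smallskip\noindent
(T2) Let $\vec p=p_0,\dots,p_n$ be distinct labels, where $n\geq1$, and let $\varphi(v_0,\dots,v_n)$ be a formula. If no $p_i$ occurs in $E$, put $\spl_{\vec p,\varphi}(E)=0$. If some but not all occur, the value is $\{i:p_i\text{ occurs in }E\}$. If all occur, consider the deepest node that is an ancestor of the first occurrence of every $p_i$. Let $d$ be its depth and $N$ its model, and let $y_i\in N$ index the subtree containing the first occurrence of $p_i$. The value is then $\langle d,\varepsilon\rangle$, where $\varepsilon$ is the truth value of $\varphi(y_0,\dots,y_n)$ in $N$.

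\smallskip\noindent
(T3) The test $\bd$ takes the value $0$ on blank trees. On the others, it takes a value $\langle r(E),n(E)\rangle\in P\times\omega$, defined recursively. A leaf labelled $p$ has value $\langle p,0\rangle$. For $E=N\langle E_y\rangle$, let $y^*$ be the least index of a non-blank subtree, and put $Q=\{r(E_y):E_y\text{ is not blank}\}$. Let $r(E)$ be the greatest member of $Q$ if there is one, and $r(E_{y^*})$ otherwise. Let $n(E)=\max\{n(E_{y^*}),m\}$, where $m$, the \emph{local bound} at the root, is given as follows.
\begin{itemize}
\item[(a)] If $Q$ is finite, then $m$ is the largest level of a member of $Q$.
\item[(b)] If $Q$ is infinite and has incompatible members, then $m$ is least such that two such members have level at most $m$.
\item[(c)] Otherwise, $Q$ determines an infinite sequence $t_0,t_1,\dots$ of terms. Assign to $v_k$ the least $y\in N$ such that $E_y$ is not blank and $r(E_y)$ has level $k$, or $y^*$ if there is none. Then $m$ is the least $i$ for which $t_{i+1}<t_i$ fails in $N$ under this assignment. It exists because $N$ is well-ordered.
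\end{itemize}

\begin{lemma}\label{lem:bd}
Let $E$ be a non-blank tree. Then $r(E)$ occurs in $E$. If the labels occurring in $E$ have a greatest member, it is $r(E)$. Also, $n(E)$ is at least the local bound at each proper ancestor of the first labelled leaf.
\end{lemma}

\begin{proof}
Each claim follows by induction on $E$. For the second, a greatest label $q$ of $N\langle E_y\rangle$ is greatest in each $E_y$ in which it occurs. So, $q\in Q$, and $q$ is greatest in $Q$, by the first claim.
\end{proof}

\begin{lemma}\label{lem:composition}
For each test $e$, the value $e(N\langle E_y\rangle)$ depends only on $N$ and the family $\langle e(E_y):y\in N\rangle$. It is $0$ iff every $e(E_y)$ is $0$.
\end{lemma}

\begin{proof}
Only (T2) needs comment. The given values show which $p_i$ occur in each $E_y$. When all occur in the whole tree, they thus determine the least $y_i$ such that $p_i$ occurs in $E_{y_i}$. If the $y_i$ all equal $y$, then $e(E_y)$ is a pair $\langle d,\varepsilon\rangle$, and the required value is $\langle d+1,\varepsilon\rangle$. Otherwise, it is $\langle0,\varepsilon\rangle$, where $\varepsilon$ is the truth value of $\varphi(y_0,\dots,y_n)$ in $N$.
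\end{proof}

\subsection*{The template}
Two tests $\spl_{\vec p,\varphi}$ and $\spl_{\vec q,\varphi}$, with $\vec p,\vec q$ of equal length, differ only by a permutation of $P$. They have the same range and obey the same rule in Lemma~\ref{lem:composition}. We let such tests share their values. Apart from this, we tag the nonzero values so that the ranges of different tests meet only in $0$.

Enumerate the tests as $e_1,e_2,\dots$. For $n\geq1$, the \emph{$n$--profile} of a tree $E$ is $\pr_n(E)=\langle e_1(E),\dots,e_n(E)\rangle$. These profiles are regarded as distinct from all test values. We put $\pr_0(E)=0$. Let $D$ consist of all test values, all profiles and a new element $\infty$. It is countable. Let $R$ consist of the triples
\[
\langle\pr_{n+1}(E),\pr_n(E),e_{n+1}(E)\rangle\quad\text{and}\quad\langle\infty,\infty,t\rangle,
\]
for all trees $E$, all $n\in\omega$ and all $t\in D$.

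\begin{proof}[Proof of Theorem~\ref{thm:template}\textup{(i)}]
Let $N$ be a well-ordered model and $x\in D^N$. If there are a test $e$ and trees $E_y$ with $x(y)=e(E_y)$ for all $y$, put $c(x)=e(N\langle E_y\rangle)$. If there are $n\geq1$ and trees $E_y$ with $x(y)=\pr_n(E_y)$ for all $y$, put $c(x)=\pr_n(N\langle E_y\rangle)$. Otherwise, put $c(x)=\infty$. By Lemma~\ref{lem:composition} and our convention about ranges, $c$ is well defined, and it vanishes just at the zero function.

Suppose $x_1,x_2,x_3$ are related by $R$ in each coordinate. If all values of $x_1$ are $(n+1)$--profiles for one $n$, choose a tree $E_y$ giving the triple at each coordinate $y$. Then $N\langle E_y\rangle$ gives the triple $\langle c(x_1),c(x_2),c(x_3)\rangle$. Otherwise, $x_1$ takes the value $\infty$ or has profiles of different lengths among its values, and the same is true of $x_2$. Then $c(x_1)=c(x_2)=\infty$. Thus, $c$ preserves $R$.
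\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}\textup{(ii)}]
Let $c$ be a positive polymorphism of arity $X=(2^\nu)^+$. A \emph{labelling} is a function $x$ that assigns a one-leaf tree to each $\xi\in X$. For a test $e$, put $e[x]=c(e\circ x)$. We say that a tree $E$ \emph{imitates $x$ at $e$} if $e(E)=e[x]$.

\smallskip\noindent
\emph{Step 1: Any labelling can be imitated at any finitely many tests by a single tree.}
Put $s_n=c(\pr_n\circ\,x)$. Then $s_0=0$ and $\langle s_{n+1},s_n,e_{n+1}[x]\rangle\in R$ for all $n$. By induction and the definition of $R$, each $s_n$ with $n\geq1$ is the $n$--profile of some tree and equals $\langle e_1[x],\dots,e_n[x]\rangle$. This proves the claim.

By positivity, $\fst_S[x]=0$ iff $x$ uses no label from $S$. Moreover,
\begin{equation}\label{eq:used}
\text{if $\fst_S[x]\neq0$, then it is a label in $S$ that is used by $x$.}
\end{equation}
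Indeed, by imitation it is a label $p\in S$. A tree imitating $x$ at both $\fst_S$ and $\fst_{\{p\}}$ contains $p$, so $\fst_{\{p\}}[x]\neq0$.

\smallskip\noindent
\emph{Step 2: A homogeneous set.}
Let $\vec\xi=\xi_0,\dots,\xi_n$ be distinct elements of $X$, with $n\geq1$, and let $\varphi(v_0,\dots,v_n)$ be a formula. Choose distinct labels $\vec p$ and a labelling $x$ that uses each $p_i$ at $\xi_i$ and nowhere else. Define
\[
[\varphi](\vec\xi\,)=\spl_{\vec p,\varphi}[x].
\]
This is independent of $\vec p$ and $x$, since the argument of $c$ is always the function with the shared value $\{i\}$ at $\xi_i$ and $0$ elsewhere. It is a pair $\langle d,\varepsilon\rangle$, as we see by imitating $x$ at this test and at each $\fst_{\{p_i\}}$. We say that $\langle\varphi,\vec\xi\,\rangle$ is \emph{accepted} if $\varepsilon$ is `true'.

By the Erd\H{o}s--Rado theorem $(2^\nu)^+\to(\nu^+)^2_\nu$, there is a set $H\subseteq X$ of cardinality $\nu^+$ such that $[v_0<v_1](\xi,\eta)$ has a constant value $\langle d,\varepsilon\rangle$ for all ordinals $\xi<\eta$ in $H$. Let $\lhd$ be the usual order of $H$ if $\varepsilon$ is `true', and its reverse otherwise. The definition of (T2) now yields the following.

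\begin{quote}
$(*)$ Let $\xi_k$ ($k\in F$) be distinct elements of $H$, where $2\leq|F|<\aleph_0$, and let $x$ use the label $p_k$ just at $\xi_k$. Suppose $E$ imitates $x$ at $\spl_{\langle p_k,p_l\rangle,\,v_0<v_1}$ for all distinct $k,l\in F$. Then the first occurrences of the $p_k$ have a common ancestor $u$ of depth $d$. If $N$ is the model at $u$, they lie in immediate subtrees of $u$ with distinct indices $y_k\in N$, where $y_k<y_l$ iff $\xi_k\lhd\xi_l$.
\end{quote}

In this situation, let $k_0,\dots,k_n\in F$ be distinct, with $n\geq1$, and suppose $E$ also imitates $x$ at $\spl_{\langle p_{k_0},\dots,p_{k_n}\rangle,\varphi}$. Then
\begin{equation}\label{eq:accept}
\langle\varphi,\xi_{k_0},\dots,\xi_{k_n}\rangle\text{ is accepted}\quad\text{iff}\quad N\models\varphi(y_{k_0},\dots,y_{k_n}).
\end{equation}

\smallskip\noindent
\emph{Step 3: A model.}
Add the elements of $H$ to the language as constants. Let $\Phi^*$ consist of $\Phi$, the axioms of linear order, the sentences $\xi\not\approx\eta$ for distinct $\xi,\eta\in H$ and, for each $\langle\varphi,\vec\xi\,\rangle$ as above with $\vec\xi\in H$, the sentence $\varphi(\vec\xi\,)$ or its negation, according as the pair is accepted or not. By Step~1, $(*)$ and \eqref{eq:accept}, every finite subset of $\Phi^*$ has a model. So, $\Phi^*$ has a model. As we have Skolem functions, the substructure $N^*$ generated by the constants is elementary. It is a linearly ordered model of $\Phi^*$ of cardinality $\nu^+$.

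\smallskip\noindent
\emph{Step 4: The model is well-ordered.}
Suppose not. Then there are distinct $\xi_0,\xi_1,\ldots\in H$ and terms $t_0,t_1,\dots$ such that $t_0>t_1>\cdots$ holds in $N^*$ when each $v_k$ denotes $\xi_k$. Let $p_k$ be the label of level $k$ whose terms are $t_0,\dots,t_k$, and in which $i$ precedes $j$ iff $\xi_i\lhd\xi_j$. These labels are pairwise compatible. Let $x$ assign $p_k$ to $\xi_k$ for all $k\in\omega$, and be blank elsewhere.

By positivity and Step~1, $\bd[x]$ is a pair $\langle r,n\rangle$. Choose $K>n$ so that the variables of $t_0,\dots,t_{n+1}$ are among $v_0,\dots,v_K$, and let $\varphi$ be the formula $t_0>\dots>t_{n+1}$. Then $\langle\varphi,\xi_0,\dots,\xi_K\rangle$ is accepted. By \eqref{eq:used}, there is a finite $F\supseteq\{0,\dots,K\}$ such that $\fst_P[x]$ and all nonzero values $\fst_{S(p_k)}[x]$, $k\leq K$, belong to $\{p_j:j\in F\}$. Choose $E$ to imitate $x$ at the tests in $(*)$, and also at
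\[
\bd,\qquad\fst_P,\qquad\fst_{I(p_K)},\qquad\fst_{S(p_k)}\ \ (k\leq K),\qquad\spl_{\langle p_0,\dots,p_K\rangle,\varphi}.
\]
Let $u,N,y_k$ be as in $(*)$, and let $E_y$ ($y\in N$) be the immediate subtrees of $u$. The first labelled leaf of $E$ is the first occurrence of some $p_j$ with $j\in F$, so $u$ is one of its ancestors. By Lemma~\ref{lem:bd}, the local bound $m$ at $u$ satisfies
\begin{equation}\label{eq:m}
m\leq n<K.
\end{equation}

We claim that, for $k\leq K$, the label $p_k$ is greatest among those in $E_{y_k}$. This is clear if $\fst_{S(p_k)}(E)=0$. Otherwise, the first leaf of $E$ with a label in $S(p_k)$ is the first occurrence of some $p_j$, where $j\in F$. As $p_j\not\preceq p_k$, we have $\xi_k\lhd\xi_j$, whence $y_k<y_j$. So, all leaves of $E_{y_k}$ come before that leaf, and the claim follows.

By Lemma~\ref{lem:bd}, therefore, $r(E_{y_k})=p_k$. No earlier subtree $E_y$ has $r(E_y)=p_k$, since $p_k$ does not occur in it. Now consider how $m$ was obtained from the set $Q$ at $u$.

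In case (a), $m\geq K$, because $p_K\in Q$. This contradicts \eqref{eq:m}.

In case (b), $E$ contains two incompatible labels of level less than $K$. But $\fst_{I(p_K)}(E)=\fst_{I(p_K)}[x]=0$, so both are restrictions of $p_K$, which is absurd.

In case (c), the sequence of terms determined by $Q$ begins with $t_0,\dots,t_K$, and the assignment sends $v_k$ to $y_k$ for $k\leq K$. By \eqref{eq:accept}, $N\models\varphi(y_0,\dots,y_K)$. Hence $m\geq n+1$, again contradicting \eqref{eq:m}.

Thus, $N^*$ is well-ordered.
\end{proof}

\section{Singly Generated Prevarieties}

\begin{theorem}\label{thm:encoding}
For each countable first-order theory $\Phi$ with a binary symbol $<$, there is a countable algebra $\alg M$ of finite type such that, for all infinite $\nu$,
\begin{enumerate}
\item if $\Phi$ has a well-ordered model of cardinality $\nu$, then $\ISP(\alg M)$ has no witness of cardinality at most $\nu$;
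\item if $\Phi$ has no well-ordered model of cardinality $\nu^+$, then $\ISP(\alg M)$ has a witness of cardinality at most $2^{(2^\nu)^+}$.
\end{enumerate}
In particular, $\ISP(\alg M)$ has the ES property iff $\Phi$ has arbitrarily large well-ordered models.
\end{theorem}

\begin{proof}
A member of $\ISP(\alg M)$ of cardinality at most $\nu$ embeds into $\alg M^\nu$, as one coordinate suffices to separate each pair of elements. Now combine Theorems~\ref{thm:algebra} and~\ref{thm:template}.
\end{proof}

\begin{definition}
Call a countable first-order theory with a binary symbol $<$ \emph{bounded} if its well-ordered models have bounded cardinality. We define three cardinals.
\begin{enumerate}
\item $\mathfrak h$ is the least cardinal exceeding the size of every well-ordered model of every bounded theory.
\item $\mathfrak l$ is the least cardinal such that every satisfiable countable second-order theory has a model of size less than $\mathfrak l$, in the full semantics.
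\item $\mathfrak e$ is the least cardinal such that $\ISP(\alg M)$ is $\mathfrak e$--testable for every countable algebra $\alg M$ of finite type.
\end{enumerate}
They exist because, up to renaming, the theories and algebras in question form sets.
\end{definition}

\begin{theorem}\label{thm:e}\leavevmode
\begin{enumerate}
\item $\mathfrak h\leq\mathfrak e\leq\mathfrak l$.
\item $\mathfrak e\leq\kappa$ for every $\aleph_1$--strongly compact cardinal $\kappa$.
\item If $V=L$, then $\mathfrak e=\mathfrak l$.
\item If the least measurable cardinal is strongly compact, then $\mathfrak e<\mathfrak l$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let a bounded theory have a well-ordered model of infinite cardinality $\nu$. The prevariety given by Theorem~\ref{thm:encoding} has a witness, but none generated by at most $\nu$ elements. So, $\nu<\mathfrak e$, and hence $\mathfrak h\leq\mathfrak e$.

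Let $\alg M$ be a countable algebra of finite type. It is described up to isomorphism by the second-order Peano axioms and the tables of its operations. One further second-order sentence says of an algebra $\alg B$ and a proper subalgebra $\alg A$ that the homomorphisms $\alg B\to\alg M$ separate points and are determined by their restrictions to $A$. This countable theory is satisfiable if $\ISP(\alg M)$ lacks the ES property, and each of its models contains a witness. Thus, $\mathfrak e\leq\mathfrak l$.

(ii) Every countably complete ultrapower of a countable algebra $\alg M$ is isomorphic to $\alg M$. Apply Theorem~\ref{thm:shrinking} with $\cl L=\mathbb I(\alg M)$.

(iii) We recall the standard condensation argument for $\mathfrak l\leq\mathfrak h$. Let $\Psi$ be a satisfiable countable second-order theory, coded as a subset of $\omega$. Let $\nu$ be the least infinite cardinal such that $\Psi$ has a model of size at most $\nu$, and put $\theta=\nu^{++}$. As $V=L$, the set $L_\theta$ contains all sets of hereditary cardinality at most $\nu^+=2^\nu$. It therefore evaluates second-order satisfaction correctly for its structures of size at most $\nu$, and it satisfies the following sentence.
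\begin{quote}
If $Z$ is infinite, its power set exists, and $\Psi$ has a model on a subset of $Z$, then every set injects into the power set of $Z$.
\end{quote}
Let $\Phi$ be the first-order theory of $\langle L_\theta,\in,<_L\rangle$, with a constant for $\Psi$. As $<_L$ extends $\in$, condensation shows that every well-ordered model of $\Phi$ is isomorphic to some $L_\gamma$, where the constant again denotes $\Psi$. If $\gamma>\theta$, then the displayed sentence, applied in $L_\gamma$ to $Z=\nu$, gives an injection of $\theta$ into the power set of $\nu$. This is impossible, so $\Phi$ is bounded, and $\nu<\theta<\mathfrak h$.

(iv) Let $\kappa$ be that cardinal. A second-order sentence can describe a set, its full power set and a countably complete nonprincipal ultrafilter over it. This sentence has models, but none smaller than $\kappa$. So, $\mathfrak e\leq\kappa<\mathfrak l$, by (ii).
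\end{proof}

\begin{remark}
The hypothesis of (iv) is consistent relative to a strongly compact cardinal \cite{Mag76}. Under that consistency assumption, therefore, ZFC does not decide whether $\mathfrak e=\mathfrak l$. We have not determined $\mathfrak e$ in every universe. In particular, we do not know whether $\mathfrak e=\mathfrak l$ follows from the absence of measurable cardinals.

In any case, $\mathfrak e$ exceeds the least fixed point $\theta$ of the beth function. Indeed, every transitive model of the theory of $V_\theta$ is contained in $V_\theta$, so that theory becomes bounded when a well-order extending $\in$ is added. If $V=L$, then $\mathfrak e$ also exceeds the first inaccessible, Mahlo and weakly compact cardinals, when these exist, as they have second-order characterizations.
\end{remark}

\section{Beth Definability Properties}\label{sec:beth}

In this section, $V$ is an infinite set of variables, $T(X)$ is the set of terms over $X$, and $\vdash$ is an equivalential logic over $V$, with a set $\Delta(x,y)$ of equivalence formulas. Its reduced matrix models form a prevariety $\cl{Mod}^*(\vdash)$ of structures with a unary truth predicate $r$. To the left of $\models$, a term $\gamma$ stands for $r(\gamma)$.

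We use the following facts from \cite[Sec.~6]{MRW}. The class $\cl{Mod}^*(\vdash)$ is axiomatized by the rules in any axiomatization of $\vdash$, together with $\Delta(x,y)/x\approx y$. In this class, $\varphi\approx\psi$ is equivalent to $\Delta(\varphi,\psi)$. If $\vdash$ is algebraizable, then $r(x)$ is also equivalent there to a set of equations, so $\cl{Mod}^*(\vdash)$ is concretely isomorphic to the class $\cl{Alg}^*(\vdash)$ of its algebra reducts.

\begin{definition}[{\cite[Def.~7.3]{MRW}}]
Let $X,Z\subseteq V$ be disjoint, where $T(X)\neq\emptyset$ and $|V\setminus(X\cup Z)|\geq|Z|+\aleph_0$. A set $\Gamma\subseteq T(X\cup Z)$ \emph{defines $Z$ implicitly} over $X$ if
\[
\Gamma\cup h[\Gamma]\models_{\cl{Mod}^*(\vdash)}z\approx h(z)
\]
for all $z\in Z$ and all substitutions $h$ over $V$ that fix $X$ pointwise. The \emph{localized infinite Beth property} asks that, in every such case, each $z\in Z$ satisfy $\Gamma\models_{\cl{Mod}^*(\vdash)}z\approx\varphi_z$ for some $\varphi_z\in T(X)$.
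\end{definition}

In \cite[Thm.~7.6]{MRW}, this property is matched with the ES property for logics with at most $|V|$ connectives. Such logics have only $|V|$ terms, so they satisfy condition (i) below.

\begin{theorem}\label{thm:bridge}
Let $\vdash$ be an equivalential logic over $V$, with any number of connectives. Assume one of the following.
\begin{enumerate}
\item $|\Delta|\leq|V|$, and $\vdash$ is axiomatized by rules with at most $|V|$ premises.
\item $\vdash$ is algebraizable, and $\cl{Alg}^*(\vdash)$ is axiomatized by implications with at most $|V|$ premises (e.g., it is a quasivariety).
\end{enumerate}
Then $\vdash$ has the localized infinite Beth property iff $\cl{Mod}^*(\vdash)$ has the ES property.
\end{theorem}

\begin{proof}
Put $\cl K=\cl{Mod}^*(\vdash)$ and $\kappa=|V|^+$. In case (i), $\models_{\cl K}$ is $\kappa$--compact, by Lemma~\ref{lem:compact}. In case (ii), it is $\kappa$--compact for equations: replace each premise $r(\gamma)$ by its defining equations, apply the lemma to $\cl{Alg}^*(\vdash)$, and retain one original premise for each equation used.

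Suppose $\spc A$ is epic in $\spc B\in\cl K$ and $b\in B\setminus A$. Take $\Sigma(\vec x,\vec z)$, $\vec a$ and $\vec c$ from Theorem~\ref{thm:closing}. We may assume that the ranges $X$ and $Z$ of $\vec x$ and $\vec z$ lie in $V$ and leave $|V|$ variables unused. Form $\Gamma$ from $\Sigma$ by replacing each $r(\gamma)$ with $\gamma$, and each $\varphi\approx\psi$ with $\Delta(\varphi,\psi)$. By \eqref{eq:implicit}, $\Gamma$ defines $Z$ implicitly over $X$. An explicit definition of the variable corresponding to $b$ would put $b$ in $\Sg^{\spc B}(\vec a)\subseteq A$. So, the Beth property fails.

Conversely, suppose $\cl K$ has no witness generated by at most $|V|$ elements, and let $\Gamma$ define $Z$ implicitly over $X$. Let $\spc F\in\cl K$ be presented by the generators $X\cup Z$ and the relations $\Gamma$, so that the atomic formulas true of its generators are just the $\cl K$--consequences of $\Gamma$. Let $f,g\colon\spc F\to\spc C\in\cl K$ agree on $X$. Choose a substitution $h$ that fixes $X$ and maps $Z$ injectively into $V\setminus(X\cup Z)$. Evaluate $X\cup Z$ by $f$, and each $h(z)$ by $g(z)$. This satisfies $\Gamma\cup h[\Gamma]$, so $f$ and $g$ agree on $Z$. Hence $X$ generates an epic substructure of $\spc F$, which must be all of $\spc F$. This provides the terms $\varphi_z$.
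\end{proof}

The last paragraph used neither (i) nor (ii). For the other implication, some such assumption is necessary.

\begin{theorem}
Over every infinite set $V$, there is an algebraizable logic with $|V|^+$ connectives that has the localized infinite Beth property, although its algebraic counterpart lacks the ES property.
\end{theorem}

\begin{proof}
Let $\lambda=|V|^+$, and take $\cl K_\lambda$ from Lemma~\ref{lem:example}. For terms over $V$, let $\Gamma\vdash\varphi$ mean that $\{\gamma\approx1:\gamma\in\Gamma\}\models_{\cl K_\lambda}\varphi\approx1$. In $\cl K_\lambda$, the equation $x\approx y$ is equivalent to $\{r_j(x,y)\approx1:j<\lambda\}$. So, $\vdash$ is algebraizable, with equivalence formulas $r_j(x,y)$ and defining equation $x\approx1$. Each axiom of $\cl K_\lambda$ has finitely many variables, and hence translates into rules of $\vdash$. The reduced models of $\vdash$ are therefore exactly the matrices $\langle\alg B,\{1\}\rangle$ with $\alg B\in\cl K_\lambda$. This class lacks the ES property, but has no witness generated by at most $|V|$ elements. By the last paragraph of the preceding proof, $\vdash$ has the localized infinite Beth property.
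\end{proof}

\end{document}
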